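\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pGr}{{\rm pGr}}
\newcommand{\St}{{\rm St}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{{\rm trace}}
\newcommand{\rk}{{\rm rank}}

\title{\bf Prescribing Entries in the\\ Projection Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $n\times n$ orthogonal projections $P$ of rank $d\le n/2$ have a prime ideal generated by $P^2-P$ and $\tr(P)-d$. We ask when it stays prime after adding any prime ideal in the diagonal entries and up to $k-1$ further entries per row. The condition $d\ge 2k+1$ is necessary. We prove that it is sufficient for $n>640d$, and for all $n$ if $k=1$ or $d\ge 9k+23$. In particular, for $d\ge3$, every fiber of the moment map is reduced, irreducible and normal.
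\end{abstract}

\section{Introduction}

Let $P=(p_{ij})$ be a symmetric $n\times n$ matrix of unknowns, and let $I_n\subset\CC[P]$ be generated by the entries of $P^2-P$. Devriendt, Friedman, Reinke and Sturmfels \cite[Theorem 5.2]{DFRS} proved that $I_n+\langle\tr(P)-d\rangle$ is prime. Its variety is the \emph{projection Grassmannian} $\pGr(d,n)$, a smooth $O(n)$-orbit of dimension $d(n-d)$. In view of the symmetry $P\mapsto\Id-P$, we assume $1\le d\le n/2$ throughout.

The points of $\pGr(d,n)$ are the Gram matrices of tight frames $v_1,\ldots,v_n\in\CC^d$. Constraints on the lengths and angles in a frame are thus constraints on entries of $P$. In this article we replace the single equation $\tr(P)=d$ by an arbitrary prime ideal in many entries. No genericity is assumed. Two small cases show what can happen.

\begin{example}[$n=2d$, $\,d=2,3$]
On $\pGr(2,4)$ we impose $p_{11}=p_{22}=0$. The first principal $3\times3$ minor then factors as $p_{12}(2p_{13}p_{23}-p_{12}p_{33})$. The variety is reducible: the vectors $v_1,v_2\in\CC^2$ can lie on the same isotropic line or on different ones. No such splitting occurs on $\pGr(3,6)$. Every choice of six diagonal entries with sum $3$ gives a prime ideal, which defines a normal fourfold of degree $184$. This includes the diagonal $(1,1,1,0,0,0)$, for which there is only one real point.
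\end{example}

A \emph{pattern of width $k$} is a symmetric subset $E\subseteq[n]\times[n]$ that contains the diagonal and has at most $k$ elements in each row. Let $e$ be the number of pairs $(i,j)\in E$ with $i\le j$. We write $\CC[P_E]$ for the polynomial ring in these $e$ entries, and we set $\delta=d(n-d)-e+1$.

\begin{theorem}\label{thm:main}
Let $E$ be a pattern of width $k$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $d\ge 2k+1$ and $n>4d\cdot\min(d+1,160)$;
\item[(b)] $d\ge 9k+23$;
\item[(c)] $k=1$ and $d\ge3$.
\end{itemize}
Then $I_n+\langle\fp\rangle$ is prime for every prime ideal $\fp\subset\CC[P_E]$ that contains $\tr(P)-d$. If $\fp$ is maximal, then the variety of $I_n+\langle\fp\rangle$ is normal of dimension $\delta$, and it has the same degree as $\pGr(d,n)$. In cases (a) and (b), it has rational singularities.
\end{theorem}

The bound $d\ge2k+1$ is optimal, by Proposition \ref{prop:sharp}. We do not settle the range $k\ge2$, $\,2k<d<9k+23$ when $n$ is below the bound in (a); see Question~\ref{q}.

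The case $\fp=\langle\tr(P)-d\rangle$ is the theorem from \cite{DFRS}, which we use in our proof. Lim and Ye \cite{LY} gave another proof of it, and they found the degree of $\pGr(d,n)$. Friedman and Ho\c{s}ten \cite{FH} extended it to flag varieties. The closest results to ours concern $k=1$. Irreducibility for a \emph{general} diagonal is \cite[Lemma 6.7]{DFRS}. For the \emph{constant} diagonal, Cahill, Mixon and Strawn \cite{CMS} showed that the real variety is irreducible. For Gram matrices without the equation $P^2=P$, prescribing zero entries leads to the Lov\'asz--Saks--Schrijver ideals, whose primality and singularities were studied by Conca and Welker \cite{CW} and by Kapon \cite{Kap}. There one can add one vector at a time, whereas our equation $P^2=P$ couples all $n$ vectors.

In Section 2 we pass from projections to frames, and we prove optimality. In Section 3 we count sparse symmetric matrices over a local field by the orders of their poles. Section 4 applies this count to jet schemes and settles cases (a) and (b). Case (c) concerns the moment map, and it is the topic of Section 5.

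\section{From projections to frames}

Let $H$ be the affine space of symmetric matrices of trace $d$ that are supported on $E$. It has dimension $e-1$. Erasing the entries outside $E$ defines a map $\varphi:\pGr(d,n)\to H$. We write $F_z$ for its scheme-theoretic fiber over $z\in H$.

The points $(P:h)$ in the projective closure of $\pGr(d,n)$ satisfy $P^2=hP$, $\,\rk(P)\le d$ and $\tr(P)=dh$. Let $\bar F_z$ be the section of this closure by the equations $p_{ij}=hz_{ij}$ for $(i,j)\in E$. Only $e-1$ of these are needed. The points of $\bar F_z$ at infinity come from the cone
$$\cN_E\,=\,\{P\,:\,P^2=0,\ \rk(P)\le d,\ p_{ij}=0\text{ for }(i,j)\in E\}.$$
For $h\in\{0,1\}$, the symmetric matrices of rank $r$ with $P^2=hP$ form one $O(n)$-orbit, since similar symmetric matrices are orthogonally similar \cite[Chapter XI]{Gan}. This orbit has dimension $r(n-r)$. For $h=0$ this is seen by choosing an isotropic $r$-plane and a nondegenerate element in its symmetric square.

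\begin{lemma}\label{lem:fibers}
(1) If every $F_z$ is reduced and irreducible of dimension $\delta$, then $I_n+\langle\fp\rangle$ is prime for every prime $\fp\subset\CC[P_E]$ containing $\tr(P)-d$.

(2) If $\dim\cN_E\le\delta$, then $F_z$ is nonempty and dense in $\bar F_z$. If also $F_z$ is reduced of dimension $\delta$, then it has the same degree as $\pGr(d,n)$.
\end{lemma}

\begin{proof}
In (1), the map $\varphi$ is flat, since its source and target are smooth and its fibers have the expected dimension. Let $Z=V(\fp)$. The flat map $\varphi^{-1}(Z)\to Z$ has reduced base and reduced fibers, so its source is reduced. It is open, with irreducible base and irreducible fibers, so its source is irreducible.

In (2), every component of $\bar F_z$ has dimension at least $\delta$, so none lies at infinity. Under the additional hypothesis, the linear section is proper and generically transversal, and B\'ezout's Theorem applies.
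\end{proof}

The \emph{Stiefel variety} $\St$ consists of the $d\times n$ matrices $A=(v_1,\ldots,v_n)$ with $AA^T=\Id$. It is smooth and geometrically irreducible in every characteristic other than $2$. The map $A\mapsto A^TA$ is a smooth surjection onto $\pGr(d,n)$, being an equivariant map of $O(n)$-orbits. Let $\St_z$ be the preimage of $F_z$. It is cut out in $\CC^{d\times n}$ by $\binom{d+1}{2}+e-1$ equations, so its expected dimension is $g=\delta+\binom d2$.

\begin{proposition}\label{prop:sharp}
Let $d\le 2k$ and $n\ge2d$. There is a pattern $E$ of width $k$ and a prime $\fp\subset\CC[P_E]$ containing $\tr(P)-d$ such that $I_n+\langle\fp\rangle$ is not prime.
\end{proposition}

\begin{proof}
Every complex symmetric $d\times d$ matrix is a sum of $d$ matrices $vv^T$. Hence any list of at most $d$ vectors extends to a point of $\St$. Put $j=\lceil d/2\rceil\le k$. Our $\fp$ is generated by $\tr(P)-d$ and the entries of one or two diagonal $j\times j$ blocks.

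For $d=2j$ we use two disjoint blocks. Consider the open set where both blocks of rows of $P$ have rank $j$. The corresponding columns of $A$ span two maximal isotropic subspaces of $\CC^d$. The parity of the dimension of their intersection is a locally constant function of $P$. It takes both values, so the variety is reducible.

For $d=2j-1$ we use one block. Then $v_1,\ldots,v_j$ span an isotropic subspace, so the maximal minors of the first $j$ rows of $P$ vanish on the variety. Now let $v_1,\ldots,v_{j-1}$ span a maximal isotropic subspace. Put $v_j=\epsilon v$, where $v$ is a unit vector orthogonal to it and $\epsilon^2=0$. As $v_jv_j^T=0$, this extends to a point of $\St$ over $\CC[\epsilon]$. Our ideal vanishes at that point, but one of the minors does not. So the ideal is not radical.
\end{proof}

\section{Counting sparse symmetric matrices}

Let $q$ be a power of a prime $p>\max(d,2)$. Put $K=\FF_q((t))$ and $\cO=\FF_q[[t]]$. We normalize the absolute value on $\bar K$ by $|t|=1/q$. Fix $m\ge1$, and let $\cP$ be the $\FF_q$-span of $t^{-1},\ldots,t^{-m}$. In this section and the next, $Y$ is a symmetric $n\times n$ matrix supported on $E$, and $\Lambda$ is a symmetric $d\times d$ matrix. Both have entries in $\cP$. Constants in $O(\cdot)$ depend only on $n$ and $m$.

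Let $M$ be a matrix over a finite extension $K'$ of $K$, with valuation ring $\cO'$. If $a_1,a_2,\ldots$ are the entries of its Smith normal form, in order of decreasing absolute value, then $x_i=\max(0,\log_q|a_i|)$ are the \emph{pole orders} of $M$. For real $u\ge0$ we set
$$r_u(M)=\#\{i:x_i>u\}\qquad{\rm and}\qquad \ell(M)=\sum_i x_i=\int_0^\infty r_u(M)\,du.$$
All integrals in $u$ are over $[0,\infty)$. The Smith form gives three interpretations. First, $q^{\ell(M)}$ is the largest absolute value of a minor of $M$, including the empty minor $1$. Second, $r_u(M)$ is the least rank obtainable by changing the entries by amounts of absolute value at most $q^u$. So $r_u$ is subadditive. Third, the columns of $M$ modulo $\cO'$ generate a module $G(M)$ whose cyclic summands have lengths $x_i$. Here $\cO'/\langle a\rangle$ is given the length $-\log_q|a|$.

A \emph{center} is an element $c\in\bar K$ with $[K(c):K]\le d$ and $|c|\le q^m$. We write $Y-c$ for $Y-c\cdot\Id$, and we abbreviate
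$$s_u=r_u(Y-c)\qquad{\rm and}\qquad\lambda_u=r_u(\Lambda-c).$$
The pole orders lie in $\frac1{d!}\mathbb Z\cap[0,m]$, so there are $O(1)$ possibilities for these two functions of $u$.

\begin{lemma}\label{lem:count}
Fix a center $c$ and the functions $s_u,\lambda_u$. The number of matrices $\Lambda$ is $O(q^{\int\beta(\lambda_u)du})$, where $\beta(\lambda)=d\lambda-\binom\lambda2$. The number of matrices $Y$ is $O(q^{\int\alpha(s_u)du})$, where we may take
\begin{itemize}
\item[(i)] $\alpha(s)=\min(ks,e)$, or
\item[(ii)] $\alpha(s)=ks-w\cdot\max(0,s-2b)$, provided that deleting some $b$ rows and the same columns from $E$ leaves a pattern of width $k-w$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M=Y-c$. Let $M[i,j]$ be its upper left $i\times j$ submatrix. Set $\ell_{ij}=\ell(M[i,j])$ and $\Delta_{ij}=\ell_{ij}-\ell_{i-1,j-1}$. We may fix the array $(\ell_{ij})$, at the cost of a factor $O(1)$.

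We choose the entries $Y_{ij}$ with $i\le j$ in lexicographic order. When we reach $Y_{ij}$, all other entries of $M[i,j]$ are known. Border a largest minor of $M[i-1,j-1]$ with row $i$ and column $j$. The result has absolute value at most $q^{\ell_{ij}}$. This confines $Y_{ij}$ to a known disc of radius $q^{\Delta_{ij}}$, which contains at most $q^{\Delta_{ij}}$ elements of $\cP$. So it suffices to bound
$$D\,=\sum_{(i,j)\in E,\ i\le j}\Delta_{ij}.$$
The same argument applies to $\Lambda$, with the full pattern. In that case the sum telescopes along diagonals, and $D=\sum_{i=1}^d\ell_{id}\le\int\sum_{i=1}^d\min(i,\lambda_u)\,du=\int\beta(\lambda_u)\,du$.

We return to $Y$. The difference $\ell_{ij}-\ell_{i-1,j}$ is the length of the kernel of $G(M[i,j])\to G(M[i-1,j])$. This kernel grows with $j$. Hence the symmetric array
$\pi_{ij}=\ell_{ij}-\ell_{i-1,j}-\ell_{i,j-1}+\ell_{i-1,j-1}$
is nonnegative, with total sum $\ell(M)$. The number $\Delta_{ij}$ is the sum of $\pi$ over the last row and column of the $i\times j$ rectangle. Let $E_i=\{l:(i,l)\in E\}$. The coefficient of $\pi_{ii}$ in $D$ is $\#\{l\in E_i:l\ge i\}$. For $i<j$, the coefficients of $\pi_{ij}$ and $\pi_{ji}$ add up to
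$$\#\{l\in E_i:l\ge j\}+1+\#\{l\in E_j:l>i\}\ \le\ \#\{l\in E_i:l\ge i\}+\#\{l\in E_j:l\ge i\},$$
where we used $i\in E_i$. Therefore $D\le k\,\ell(M)$.

For (i), let $u_0\ge0$ be minimal with $ks_{u_0}\le e$. Pick $a\in K(c)$ with $|a|=q^{-u_0}$, and run the argument on $aM$. Each of the $e$ radii acquires a factor $q^{u_0}$. The exponent is then at most $eu_0+k\,\ell(aM)=\int\min(ks_u,e)\,du$.

For (ii), let the deleted indices be $1,\ldots,b$. Our bounds on the coefficients give $D\le k\,\ell(M)-w\sum_{i,j>b}\pi_{ij}$. Let $G'\subseteq G(M)$ consist of the vectors whose first $b$ coordinates vanish, and let $G''=G'\cap G(M[n,b])$. Then
$$\sum_{i,j>b}\pi_{ij}\,=\,(\ell_{nn}-\ell_{bn})-(\ell_{nb}-\ell_{bb})\,=\,{\rm length}(G'/G'').$$
Both $G(M)/G'$ and $G''$ have at most $b$ generators. So, for each $a\in\cO'$, the number of generators of $aG(M)$ exceeds that of $a(G'/G'')$ by at most $2b$. This implies ${\rm length}(G'/G'')\ge\int\max(0,s_u-2b)\,du$.
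\end{proof}

The next lemma supplies the set of indices needed in (ii).

\begin{lemma}\label{lem:random}
Let $d\ge160$, $\,k\ge d/2-1$ and $w=\lceil d/160\rceil$. Any pattern of width $k$ can be reduced to width $k-w$ by deleting at most $n/8$ indices.
\end{lemma}

\begin{proof}
Delete each index independently with probability $1/10$. Then delete every index whose row still has more than $k-1-w$ off-diagonal positions. Let $X$ be binomial with parameters $k-1$ and $1/10$. The probability of the second event is at most
$$\Pr[X\le w-1]\,\le\,\mathbb E\,[\exp(w-1-X)]\,\le\,\exp\bigl(d/160-0.063\,(d/2-2)\bigr)\,<\,1/40.$$
The expected number of deleted indices is thus at most $n/10+n/40=n/8$.
\end{proof}

We write $\rho(Y,\Lambda)$ for the value of $\ell$ on the linear operator $A\mapsto AY-\Lambda A$.

\begin{lemma}\label{lem:sylvester}
Let $b_1,\ldots,b_n$ and $c_1,\ldots,c_d$ be the eigenvalues of $Y$ and of $\Lambda$. For any center $c$, each of the following is a lower bound for $\rho(Y,\Lambda)$:
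$$\sum_{j=1}^d\ell(Y-c_j),\qquad \sum_{i=1}^n\ell(\Lambda-b_i),\qquad \int\bigl(ds_u+n\lambda_u-2s_u\lambda_u\bigr)\,du.$$
\end{lemma}

\begin{proof}
Over a suitable $K'$, we can triangularize $\Lambda$ by an element of ${\rm GL}_d(\cO')$. Our operator becomes block triangular with diagonal blocks $Y-c_j$. A product of minors of the diagonal blocks is a minor of the whole matrix. This gives the first bound. The second is analogous.

For the third, let $x_i$ and $y_j$ be the pole orders of $Y-c$ and $\Lambda-c$. View $Y'=t^m(Y-c)$ and $\Lambda'=t^m(\Lambda-c)$ as matrices over $\cO'/\langle t^m\rangle$. The solutions of $AY'=\Lambda'A$ over this ring form a module of length $mnd-\rho$. Each solution restricts to a map ${\rm im}\,Y'\to{\rm im}\,\Lambda'$. Those with restriction zero are maps ${\rm coker}\,Y'\to\ker\Lambda'$. Therefore
$$mnd-\rho\ \le\ \sum_{i,j}\bigl(\min(x_i,y_j)+\min(m-x_i,m-y_j)\bigr).$$
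So $\rho\ge\sum_{i,j}|x_i-y_j|=\int\bigl(s_u(d-\lambda_u)+\lambda_u(n-s_u)\bigr)du$.
\end{proof}

Let $[Y,\Lambda]$ denote the class of a pair modulo adding the same scalar from $\cP$ to both matrices. The number $\rho$ depends only on this class. Here is our main estimate.

\begin{proposition}\label{prop:sum}
Assume (a) or (b). The sum of $q^{-\rho(Y,\Lambda)/2}$ over all classes $[Y,\Lambda]$ in which $Y$ is not a scalar matrix tends to $0$ as $q\to\infty$.
\end{proposition}

\begin{proof}
We shall assign a center $c$ to a representative of each class. We first explain how to count classes, whatever that assignment is.

Let $c_0\in K$ be the average of the conjugates of $c$. We subtract $c_0$ from $c$, and we subtract its polar part from $Y$ and $\Lambda$. This preserves the class and the functions $s_u,\lambda_u$. Now $c$ has trace zero. Put $\tau=\max(0,\log_q|c|)$. Since $p>d$, some conjugate $c'$ satisfies $|c-c'|\ge|c|$. For $0\le u<\tau$, subadditivity and Galois invariance give
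$$n\,=\,r_u\bigl((c-c')\Id\bigr)\,\le\, r_u(Y-c)+r_u(Y-c')\,=\,2s_u.$$
Likewise $d\le2\lambda_u$. Hence $\tau\le\int\chi(s_u,\lambda_u)\,du$, where $\chi(s,\lambda)$ is $1$ if $s\ge n/2$ and $\lambda\ge d/2$, and is $0$ otherwise. The extensions of $K$ of degree at most $d$ are tame, so there are $O(1)$ of them. In each, there are at most $q^{d\tau}$ elements of absolute value at most $q^\tau$, modulo $\cO'$. Changing $c$ by an element of $\cO'$ does not affect pole orders. By Lemma \ref{lem:count}, the number of classes with given $s_u,\lambda_u$ is therefore $O(q^{\int(\alpha+\beta+d\chi)du})$.

Suppose our centers satisfy $\rho\ge\int R(s_u,\lambda_u)\,du$ for some function $R$ with $R(0,0)=0$. Set
$$\Theta(s,\lambda)\,=\,R(s,\lambda)-2\alpha(s)-2d\lambda+\lambda(\lambda-1)-2d\chi(s,\lambda).$$
Then our sum consists of $O(1)$ parts of size $O(q^{-\frac12\int\Theta(s_u,\lambda_u)du})$. If $Y$ is not scalar then $s_u\ge1$ for $u<1$. It thus suffices to show, for integers $0\le s\le n$ and $0\le\lambda\le d$, that
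\begin{equation}\label{eq:goal}
\Theta(s,\lambda)\ge0,\quad\text{with strict inequality for } s\ge1.
\end{equation}

\emph{Case (a).} Let $c$ be an eigenvalue of $\Lambda$ that minimizes $\ell(Y-c)$. The first bound in Lemma \ref{lem:sylvester} gives $\rho\ge\int ds_u\,du$. Averaging with the third bound, we may take $R=ds+\eta\lambda(n-2s)$ for any $\eta\in[0,1]$.

If $n>4d(d+1)$, we use $\eta=2d/n$ and $\alpha(s)\le ks$. Since $\chi\le2s/n$, we obtain
$$\Theta\,\ge\,(d-2k)s-4d\lambda s/n-4ds/n\,\ge\,s\,\bigl(1-4d(d+1)/n\bigr).$$
This implies (\ref{eq:goal}). Otherwise $d\ge160$ and $n>640d$. We may increase $k$ to $\lfloor(d-1)/2\rfloor$. Lemma \ref{lem:random} allows $\alpha(s)=ks-w\max(0,s-n/4)$. With $\eta=4d/n$ we find
$$\Theta\,\ge\,(d-2k)s+(2w-8d^2/n)\max(0,s-n/4)-2d\chi\,\ge\,s\,(1-4d/n),$$
because $2w\ge d/80\ge8d^2/n$. Again (\ref{eq:goal}) follows.

\emph{Case (b).} Choose $c\in\bar K$ to minimize $\ell(\Lambda-c)$. This can be done with a center. Indeed, consider the finite set of all roots of the nonconstant minors of $\Lambda-x$, as polynomials in $x$. Replacing $c$ by the nearest such root does not increase its distance to any root, so no minor grows. Hence one of these roots is a minimizer, and it has degree at most $d$. It satisfies $|c|\le q^m$, for otherwise $\ell(\Lambda-c)>dm\ge\ell(\Lambda)$.

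The second bound in Lemma \ref{lem:sylvester} gives $\rho\ge\int n\lambda_u\,du$. Averaging with the third, we may take $R=n\lambda+s(d-2\lambda)/3$. We use (i), along with $2e\le(k+1)n$. Let $\chi'$ be $1$ if $\lambda\ge d/2$ and $0$ otherwise. Then $\Theta$ is at least
$$\lambda(n-2d+\lambda-1)+s(d-2\lambda)/3-(k+1)\min(2s,n)-2d\chi'.$$
This is affine-linear in $s$ on $[0,n/2]$ and on $[n/2,n]$. It is nonnegative at $s=0$, since $n\ge2d$ and $d\ge10$. Its values at $s=n/2$ and $s=n$ increase with $n$, since $d\ge6(k+1)$. Setting $n=2d$, we see that these values are at least
$$(\lambda-d/3)^2+2d^2/9-(2k+5)d\qquad{\rm and}\qquad(\lambda-2d/3)^2+2d^2/9-(2k+5)d.$$
Both are positive for $d\ge9k+23$. This proves (\ref{eq:goal}).
\end{proof}

\section{Jets and Gauss sums}

Let $J_m(X)$ be the scheme of $\CC[t]/\langle t^m\rangle$-valued points of $X$. Musta\c{t}\u{a} \cite[Theorem 0.1]{Mus} proved that an integral local complete intersection $X$ has rational singularities if and only if all $J_m(X)$ are irreducible. We verify this by counting points. The use of point counts over finite rings to detect rational singularities goes back to Aizenbud and Avni \cite{AA}. Our count uses Gauss sums, as in the circle method for systems of quadrics \cite{Bir}.

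\begin{proof}[Proof of Theorem \ref{thm:main} in cases (a) and (b)]
We first take $z\in H(\FF_q)$. Let $\psi$ be the additive character of $K$ that applies a nontrivial character of $\FF_q$ to the coefficient of $t^{-1}$. Using the Haar probability measure on $\cO^{d\times n}$, we define
$$\gamma(Y,\Lambda)\,=\,\int\psi\bigl(\tr(YA^TA)-\tr(\Lambda AA^T)\bigr)\,dA.$$
The argument of $\psi$ is the quadratic form of the symmetric operator $A\mapsto AY-\Lambda A$. Write $|\gamma|^2$ as an integral over pairs $(A+B,B)$, and integrate over $B$ first. This shows that $|\gamma|^2$ is at most the probability that $AY-\Lambda A$ has entries in $\cO$. That probability is $q^{-\rho(Y,\Lambda)}$.

We detect the equations of $\St_z$ modulo $t^m$ by orthogonality of characters. This gives
\begin{equation}\label{eq:fourier}
\#\,\St_z\bigl(\cO/\langle t^m\rangle\bigr)\,=\,q^{mg}\sum_{[Y,\Lambda]}\psi\bigl(\tr(\Lambda)-\tr(Yz)\bigr)\,\gamma(Y,\Lambda).
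\end{equation}
Here we used that the summand is constant on each class of $q^m$ pairs, because $\tr(z)=d$. The classes $[0,\Lambda]$ form the analogous sum for $\St$ itself. As $\St$ is smooth and geometrically irreducible, they contribute $\#\St(\FF_q)/q^{\dim\St}=1+o(1)$. The other classes contribute $o(1)$, by Proposition \ref{prop:sum}. So $J_m(\St_z)$ has $(1+o(1))q^{mg}$ points as $\FF_q$ runs over the finite extensions of a field of definition. By the Lang--Weil estimate \cite{LW}, it has dimension $mg$ and exactly one geometric component of that dimension.

Now let $z\in H(\CC)$. Its coordinates and $1/n!$ generate a subring of $\CC$ of finite type over $\mathbb Z$. The property just proved is constructible on the spectrum of that ring, and it holds at all closed points. It therefore holds over $\CC$. Every component of $J_m(\St_z)$ has dimension at least $mg$, by counting equations. Hence $J_m(\St_z)$ is irreducible of dimension $mg$ for all $m$.

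The case $m=1$ says that $\St_z$ is an irreducible complete intersection of dimension $g$. The case $m=2$ shows that its general tangent space has dimension $g$. So $\St_z$ is generically smooth, and hence reduced. By Musta\c{t}\u{a}'s theorem, it has rational singularities. These properties descend along the smooth surjection $\St_z\to F_z$. Thus $F_z$ is reduced and irreducible of dimension $\delta$, with rational singularities. In particular, it is normal. Lemma \ref{lem:fibers} (1) gives primality.

For the degree, consider the cone $C$ of all $A$ with $AA^T=0$ and $A^TA\in\cN_E$. Its $\FF_q$-points are counted by (\ref{eq:fourier}) with $m=1$ and with the factors $\psi(\cdots)$ removed. The classes $[0,\Lambda]$ with $\rk(\Lambda)=\lambda$ contribute $O(q^{d\lambda-n\lambda/2})=O(1)$ to the sum, and the others contribute $o(1)$. So $\dim C\le g$, also over $\CC$. The map $A\mapsto A^TA$ takes $\{AA^T=0\}$ onto the variety $\{P^2=0,\ \rk(P)\le d\}$, which has dimension $d(n-d)$. Every component of the source has dimension at least $d(n-d)+\binom d2$, so every fiber has dimension at least $\binom d2$. We conclude that $\dim\cN_E\le g-\binom d2=\delta$, and Lemma \ref{lem:fibers} (2) applies.
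\end{proof}

\section{The moment map}

We now take $k=1$, so $\delta=(d-1)(n-d-1)$. By \cite[Section 6]{DFRS}, the projection $\varphi$ onto the diagonal is the moment map of the Grassmannian. Here we can treat all $n\ge2d$. Together with Lemma \ref{lem:fibers} (1), the next result proves case (c) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:moment}
For $2\le d\le n/2$, every fiber $F_z$ of the moment map is reduced of dimension $\delta$, and it has the same degree as $\pGr(d,n)$. It is irreducible and normal if $d\ge3$. The same holds for $d=2$, provided $n\ge5$ and no $z_{ii}$ is zero.
\end{theorem}

We call $P$ \emph{connected} if the graph of its nonzero off-diagonal entries is connected. The role of this condition in the smoothness of real frame varieties is due to Dykema and Strawn \cite{DS}.

\begin{proof}
Let $h\in\{0,1\}$, and consider the orbit of symmetric $\nu\times\nu$ matrices of rank $r$ with $P^2=hP$. Its tangent space at $P$ consists of the commutators $[\xi,P]$ with $\xi$ skew-symmetric. A diagonal matrix annihilates this space under the trace pairing if and only if it commutes with $P$. For connected $P$, only scalar matrices do so. Hence the connected matrices in the orbit with a given diagonal form a smooth scheme, which is empty or has dimension
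\begin{equation}\label{eq:block}
r(\nu-r)-(\nu-1)\,=\,(r-1)(\nu-r-1).
\end{equation}

We apply this to the connected blocks of a disconnected matrix in $F_z$ or $\cN_E$. Blocks of size one contribute no parameters. Suppose there are larger blocks, of sizes $\nu_i$ and ranks $r_i$. Then $1\le r_i\le\nu_i-1$. Put $a=\sum(r_i-1)$ and $b=\sum(\nu_i-r_i-1)$. We have $a\le d-1\le n/2-1$ and $a+b\le n-3$. By (\ref{eq:block}), the disconnected matrices form a set of dimension at most
\begin{equation}\label{eq:disc}
ab\,\le\,a(n-3-a)\,\le\,(d-1)(n-d-2)\,=\,\delta-(d-1).
\end{equation}
The connected matrices of rank less than $d$ in $\cN_E$ have dimension at most $\delta-1$, again by (\ref{eq:block}). So $\dim\cN_E\le\delta$, and $F_z$ is nonempty and dense in $\bar F_z$. Moreover, $F_z$ is a local complete intersection of dimension $\delta$ whose singular locus has codimension at least $d-1$. It is therefore reduced for $d\ge2$, and normal for $d\ge3$. Its degree is given by Lemma \ref{lem:fibers} (2).

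Suppose that $d=2$, $n\ge5$ and no $z_{ii}$ is zero. A disconnected matrix in $F_z$ then has two blocks of rank one. There are finitely many such matrices, by (\ref{eq:block}). Since $\delta\ge2$, the singular locus again has codimension at least two, and $F_z$ is normal.

To prove irreducibility, we must exclude components that meet only at infinity. Let $P\in\cN_E$ be connected of rank $d$. Write $P=A^TA$, where $A$ has rank $d$ and $AA^T=0$. Consider a tangent vector $(\dot P,0)$ to the cone over $\bar F_z$ at $(P,0)$. The rank condition gives $\dot P=A^TB+B^TA$ for some $B$. The equation $P\dot P+\dot PP=0$ gives $AB^T+BA^T=0$. These $B$ form a space of dimension $nd-\binom{d+1}2$, and the matrices $B=\xi A$ with $\xi$ skew-symmetric give $\dot P=0$. So these $\dot P$ form a space of dimension at most $d(n-d)$, which must be the tangent space to the orbit of $P$. By (\ref{eq:block}), those with zero diagonal form a space of dimension $\delta$. The tangent space to the cone thus has dimension at most $\delta+1$. Hence $\bar F_z$ is smooth at all its points $(P:0)$ of this kind.

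The remaining points at infinity have projective dimension at most $\delta-2$. In both cases of the theorem, the singular locus of $\bar F_z$ therefore has dimension at most $\delta-2$. We now use Grothendieck's Connectedness Theorem \cite[Expos\'e XIII, \S2]{SGA}: the section of an irreducible projective variety of dimension $N$ by $j<N$ hyperplanes stays connected after removing any closed set of dimension less than $N-j-1$. So the smooth locus of $\bar F_z$ is connected. It is also dense, and hence $F_z$ is irreducible.
\end{proof}

This determines all polynomial relations among real projections with a given diagonal.

\begin{corollary}
Let $2\le d\le n/2$ and $n\ge5$. Let $z_1,\ldots,z_n\in(0,1)$ have sum $d$. The vanishing ideal of the real projection matrices with this diagonal is the prime ideal $I_n+\langle p_{11}-z_1,\ldots,p_{nn}-z_n\rangle$.
\end{corollary}

\begin{proof}
The ideal is prime by Theorem \ref{thm:moment}. The moment map takes the positive Grassmannian onto the interior of the hypersimplex; see \cite[Section 6]{DFRS}. So the fiber has a real point with no vanishing Pl\"ucker coordinate. Its projection matrix is connected, so this point is smooth. An irreducible variety with a smooth real point has Zariski dense real points.
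\end{proof}

For $z_i=d/n$, this strengthens the irreducibility theorem for real unit norm tight frames in \cite{CMS} by giving the ideal of their Gram matrices. We close with the cases that remain open.

\begin{question}\label{q}
Does the primality statement in Theorem \ref{thm:main} hold whenever $2k+1\le d\le n/2$? A counterexample would have $k\ge2$, $\,d\le9k+22$ and $n\le640d$. Thus, for each width $k$, only finitely many pairs $(d,n)$ are undecided.
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{AA} A.~Aizenbud and N.~Avni: \emph{Counting points of schemes over finite rings and counting representations of arithmetic lattices}, Duke Math.~J. {\bf 167} (2018).
\bibitem{Bir} B.~Birch: \emph{Forms in many variables}, Proc.~Roy.~Soc.~London A {\bf 265} (1962).
\bibitem{CMS} J.~Cahill, D.~Mixon and N.~Strawn: \emph{Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames}, SIAM J.~Appl.~Algebra Geom. {\bf 1} (2017).
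\bibitem{CW} A.~Conca and V.~Welker: \emph{Lov\'asz--Saks--Schrijver ideals and coordinate sections of determinantal varieties}, Algebra Number Theory {\bf 13} (2019).
\bibitem{DFRS} K.~Devriendt, H.~Friedman, B.~Reinke and B.~Sturmfels: \emph{The two lives of the Grassmannian}, Acta Univ.~Sapientiae Math. {\bf 17} (2025), arXiv:2401.03684.
\bibitem{DS} K.~Dykema and N.~Strawn: \emph{Manifold structure of spaces of spherical tight frames}, Int.~J.~Pure Appl.~Math. {\bf 28} (2006).
\bibitem{FH} H.~Friedman and S.~Ho\c{s}ten: \emph{Grassmann and flag varieties in linear algebra, optimization, and statistics: an algebraic perspective}, arXiv:2505.15969.
\bibitem{Gan} F.~Gantmacher: \emph{The Theory of Matrices}, Vol.~2, Chelsea, 1959.
\bibitem{SGA} A.~Grothendieck: \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
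\bibitem{Kap} G.~Kapon: \emph{Singularity properties of graph varieties}, preprint, 2019.
\bibitem{LW} S.~Lang and A.~Weil: \emph{Number of points of varieties in finite fields}, Amer.~J.~Math. {\bf 76} (1954).
\bibitem{LY} L.-H.~Lim and K.~Ye: \emph{Degree of the Grassmannian as an affine variety}, arXiv:2405.05128.
\bibitem{Mus} M.~Musta\c{t}\u{a}: \emph{Jet schemes of locally complete intersection canonical singularities}, Invent.~Math. {\bf 145} (2001).
\end{thebibliography}

\end{document}
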